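\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Sharp integrability of the derivative martingale]{Sharp integrability of the derivative martingale in multi-dimensional branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The lasting lead of a branching Brownian motion in $\R^d$ in a given direction is determined by the limit $Z_\infty$ of the critical derivative martingale.
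  We give a necessary and sufficient condition on a nondecreasing function $\Phi$ for $\Phi(Z_\infty)$ to be integrable on the sphere.
  In particular, $Z_\infty \in L^p$ exactly when $p < \frac{d-1}{d-2}$, which answers a question of Graham, Mytnik, and Ryzhik.
  We also determine the Sobolev spaces containing $Z_\infty$, and show that the martingale diverges on a set of directions of Hausdorff dimension $d-2$.
\end{abstract}

\maketitle

\section{Introduction}

In branching Brownian motion (BBM), particles diffuse independently and split at random times.
To leading order the population fills a growing ball, but some directions acquire a lead that they never lose.
In one dimension, this memory of the past has been understood since the work of Bramson~\cite{Bra78} and Lalley and Sellke~\cite{LS87}.
The outermost particles in higher dimensions have been described more recently~\cite{Mal15,SBM21,KLZ23,BKLMZ24}.
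Here we determine how large and how regular the lead is as a function of the direction.

Fix $d \geq 2$.
The process starts with one particle at the origin of $\R^d$.
Each particle moves as a Brownian motion with generator $\Delta$ and is replaced by two at rate $1$.
We write $\cP_t$ for the set of particles at time $t$ and $X_t(u)$ for the position of $u \in \cP_t$.
The lag of $u$ in the direction $\theta \in S^{d-1}$ is
\[
  V_t(u,\theta) := 2t - \theta \cdot X_t(u).
\]
The critical additive and derivative martingales are
\[
  W_t(\theta) := \sum_{u \in \cP_t} e^{-V_t(u,\theta)},
  \qquad
  Z_t(\theta) := \sum_{u \in \cP_t} V_t(u,\theta)\, e^{-V_t(u,\theta)}.
\]
For each fixed $\theta$, almost surely~\cite{LS87}
\begin{equation}
  \label{eq:LS}
  W_t(\theta) \to 0 \quad\text{and}\quad Z_t(\theta) \to Z_\infty(\theta) \in (0,\infty) \quad \text{as } t \to \infty.
\end{equation}
By Fubini's theorem, $Z_\infty$ is a random function defined almost everywhere for the uniform probability measure $\sigma$ on $S^{d-1}$.
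The maximum of $\theta \cdot X_t(u)$ fluctuates around $2t - \frac32 \log t + \log Z_\infty(\theta)$, in the time-averaged sense of~\cite{ABK13}.
Thus $\log Z_\infty(\theta)$ is the lead in direction $\theta$.
Up to a constant, $Z_\infty$ is also the angular intensity of the limiting extremal process~\cite{BKLMZ24}.

Two results describe the size of this function.
Stasi\'nski, Berestycki, and Mallein~\cite{SBM21} proved that almost surely, $Z_\infty \in L^1(S^{d-1})$ and $Z_t \to Z_\infty$ weakly.
Graham, Mytnik, and Ryzhik~\cite[Theorem~1.1]{GMR26} proved that almost surely, $Z_\infty \notin L^p(U)$ for every nonempty open $U$ and every $p \geq p_d$, where
\[
  p_d := \frac{d-1}{d-2} \quad (d \geq 3), \qquad p_2 := \infty.
\]
They left open whether $p_d$ is sharp, and we know of no earlier result for $1 < p < p_d$.
Our main theorem settles this question, and the same question for every other rate of growth.
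For $y \geq 1$, let
\[
  \kappa(y) :=
  \begin{cases}
    y^{\frac{d-2}{d-1}} & \text{if } d \geq 3,\\
    \log y & \text{if } d = 2.
  \end{cases}
\]

\begin{theorem}
  \label{thm:main}
  Let $\Phi \colon [0,\infty) \to [1,\infty)$ be nondecreasing.
  If
  \begin{equation}
    \label{eq:test}
    \int_1^\infty \kappa\big(\Phi(h)\big) \frac{\mathrm{d} h}{h^2} < \infty,
  \end{equation}
  then $\int_{S^{d-1}} \Phi(Z_\infty) \dd\sigma < \infty$ almost surely.
  If \eqref{eq:test} fails, then almost surely, every nonempty open $U \subset S^{d-1}$ satisfies
  \begin{equation}
    \label{eq:weak-fails}
    \limsup_{h \to \infty} \Phi(h)\, \sigma\big(U \cap \{Z_\infty > h\}\big) = \infty,
  \end{equation}
  and in particular $\int_U \Phi(Z_\infty) \dd\sigma = \infty$.
\end{theorem}

\noindent
Nothing is required of $\Phi$ beyond monotonicity.
Specializing, we obtain:

\begin{corollary}
  \label{cor:main}
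  Almost surely, the following hold for every nonempty open $U \subset S^{d-1}$, $p \in [1,\infty]$, and $b > 0$.
  \begin{enumerate}
  \item $Z_\infty \in L^p(U)$ if and only if $p < p_d$.
  \item If $d \geq 3$, then $Z_\infty^{p_d} / \log^b(e + Z_\infty) \in L^1(U)$ if and only if $b > p_d$.
  \item If $d = 2$, then $\exp\big(Z_\infty / \log^b(e + Z_\infty)\big) \in L^1(U)$ if and only if $b > 1$.
  \end{enumerate}
\end{corollary}

For $d \geq 3$, the directions that lead by more than $L$ therefore have measure $O(e^{-pL})$ for each $p < p_d$, but by \eqref{eq:weak-fails} not $O(e^{-p_d L})$.
In the plane, their measure is doubly exponentially small in $L$.

The number $p_d$ is the exponent in the Sobolev embedding $W^{1,1}(S^{d-1}) \subset L^{p_d}(S^{d-1})$.
This reflects the true smoothness of $Z_\infty$, which falls just short of one derivative in $L^1$.
Below, $W^{s,p}$ is the Sobolev--Slobodeckij space and $W^{0,p} = L^p$.

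\begin{theorem}
  \label{thm:Sobolev}
  Almost surely, the following holds for all $s \geq 0$ and $p \in [1,\infty)$.
  If
  \begin{equation}
    \label{eq:range}
    s + (d-1)\Big(1 - \frac1p\Big) < 1,
  \end{equation}
  then $Z_t \to Z_\infty$ in $W^{s,p}(S^{d-1})$ as $t \to \infty$.
  Otherwise, $Z_\infty \notin W^{s,p}(U)$ for every nonempty open $U$.
  Moreover, $Z_\infty$ has bounded variation on no such $U$.
\end{theorem}

It was observed in~\cite{SBM21} that $Z_t$ cannot converge uniformly, at least when $d \geq 4$.
In fact, convergence fails on a set of codimension one in every dimension $d \geq 2$.

\begin{theorem}
  \label{thm:dimension}
  Let $\cE$ be the set of $\theta \in S^{d-1}$ for which $Z_t(\theta)$ has no finite limit.
  Almost surely, $\cE$ contains a dense $G_\delta$ set, and $\cE \cap U$ has Hausdorff dimension $d-2$ for every nonempty open $U$.
\end{theorem}

Our lower bounds use the mechanism found in~\cite{GMR26}: a particle that strays unusually far leaves a narrow peak in $Z_\infty$.
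There, such excursions are produced by an analysis of the Fisher--KPP equation, which extends Hu's one-dimensional integral test~\cite{Hu15} to $\R^d$ for sufficiently regular thresholds.
A general $\Phi$ calls for irregular thresholds, so we give a different proof, based on the conditional Borel--Cantelli lemma.
We also avoid the loss of a logarithm in the width of the peak, which the exact test cannot tolerate.

For the upper bounds, we split $Z_t$ into increments over geometrically growing time intervals.
Each increment is smooth at its own angular scale, and we estimate it together with its derivatives.
In the plane, all scales contribute equally, and we must also show that peaks of different scales rarely overlap.

Several of these ingredients have precedents.
Truncation by a curved barrier is central to~\cite{SBM21}.
The size of the increments in a fixed direction is that of the $1$-stable fluctuations found by Maillard and Pain~\cite{MP19}.
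Biggins~\cite{Big92} used moments of order $q \in (1,2]$ to control subcritical additive martingales uniformly in their parameter, and Chen and Pain~\cite{CP26} recently studied the approach of that parameter to criticality in one dimension.
Our parameter is the direction, and every value of it is critical.
The proofs below do not rely on the results of these papers or of~\cite{GMR26}.

\subsection*{Organization}
Section~\ref{sec:outline} states three estimates and deduces the results above from them.
We prove the estimates in turn: Section~\ref{sec:excursions} produces excursions, Section~\ref{sec:increments} bounds the increments of $Z_t$, and Section~\ref{sec:level} controls the level sets of $Z_\infty$.
Two barrier lemmas are proved in the appendix.

\section{Proof outline}
\label{sec:outline}

\subsection{Scales and peaks}

Let $\Gamma(\theta,r)$ be the open cap in $S^{d-1}$ with center $\theta$ and geodesic radius $r$, and set
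\[
  t_k := 4^k - 1, \qquad I_k := [t_k, t_{k+1}] \qquad (k \geq 0).
\]
We begin with an informal derivation of \eqref{eq:test}.
If a particle reaches radius $2t + \log h$ at a time $t \in I_k$, then its weight $e^{-V}$ is of order $h$ on a cap of radius $2^{-k}$.
Its descendants raise $Z_\infty$ by about $h$ on that cap.
In a given direction this has probability about $2^{-k}/h$, and there are about $2^{k(d-1)}$ disjoint caps.
So a peak of height $h$ and width $2^{-k}$ appears with probability about $2^{k(d-2)}/h$.
It contributes at least a constant to $\int \Phi(Z_\infty) \dd\sigma$ when $2^{k(d-1)} \leq \Phi(h)$.
Summing the probabilities over such $k$ gives $\kappa(\Phi(h))/h$, and summing over dyadic $h$ gives the integral in \eqref{eq:test}.

We now state the estimates that make this rigorous.
We write $\cF_t$ for the filtration of the BBM, and use the branching property at stopping times~\cite{Cha91}.
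Throughout, $B$ is a one-dimensional Brownian motion from $0$ with variance $2t$.
The many-to-one formula states that for each $\theta$ and each nonnegative path functional $f$,
\begin{equation}
  \label{eq:many}
  \E \sum_{u \in \cP_t} e^{-V_t(u,\theta)} f\big(V_s(u,\theta) : s \leq t\big) = \E f(B_s : s \leq t),
\end{equation}
where $V_s(u,\theta)$ is the lag of the ancestor of $u$.
We also use Laplace's estimate
\begin{equation}
  \label{eq:Laplace}
  \int_{S^{d-1}} e^{\theta \cdot x} \dd\sigma(\theta) \asymp (1 + |x|)^{-\frac{d-1}{2}} e^{|x|} \quad \text{for } x \in \R^d.
\end{equation}

Given $A \geq 1$, define
\[
  \ell(t) := A + d \log(1+t), \qquad
  \gamma := \inf\Big\{t : \max_{u \in \cP_t} |X_t(u)| \geq 2t + \ell(t)\Big\},
\]
and let $G_A := \{\gamma = \infty\}$.
Constants $c, C > 0$ may depend on $d$ and $A$, and on other parameters where indicated.

\begin{lemma}
  \label{lem:confine}
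  We have $\P(G_A) \to 1$ as $A \to \infty$.
  Moreover, almost surely, the following holds for all large $k$.
  Suppose a particle is at $x$ at a time $t \in I_k$, and $\theta_0 \cdot x \geq 2t + \log\lambda$ for some $\theta_0 \in S^{d-1}$ and $\lambda \geq 1$.
  Then $\hat x := x/|x|$ lies within distance $k 2^{-k}$ of $\theta_0$, and for all $r > 0$,
  \begin{equation}
    \label{eq:peak}
    \theta \cdot x \geq 2t + \log \lambda - 5r^2 \quad \text{for } \theta \in \Gamma(\hat x, r 2^{-k}).
  \end{equation}
\end{lemma}

The first estimate produces peaks.
Let $K_k \subset S^{d-1}$ be deterministic closed caps with radii in $(0,1]$, and let $\lambda_k \geq 1$ be deterministic.
A \emph{$k$-excursion} is a branching event whose time $t$ and position $x$ satisfy
\[
  t \in (t_k, t_{k+1}] \quad\text{and}\quad \max_{\theta \in K_k} \theta \cdot x \geq 2t + \log \lambda_k.
\]

\begin{proposition}
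  \label{prop:excursions}
  If $\sum_k \sigma(K_k)\, 2^{k(d-2)} / \lambda_k = \infty$, then almost surely there is a $k$-excursion for infinitely many $k$.
\end{proposition}

The second estimate says that the increment of $Z$ over $I_k$ has size about $2^{-k}$ and varies on the scale $2^{-k}$.
For smooth $f \colon S^{d-1} \to \R$, define
\[
  |f|_k(\theta) := \sum_{j=0}^{d+1} 2^{-jk} |\nabla^j f(\theta)|,
\]
where $\nabla$ is the covariant derivative.
Then $|fg|_k \leq C |f|_k |g|_k$, and $|f|_k \leq |f|_j$ for $j \leq k$.
Rescaling the embedding $W^{d,1} \subset L^\infty$ in dimension $d-1$, we have
\begin{equation}
  \label{eq:embedding}
  \sup_\Gamma \big(|f| + 2^{-k} |\nabla f|\big) \leq C\, 2^{k(d-1)} \int_\Gamma |f|_k \dd\sigma
\end{equation}
for every cap $\Gamma$ of radius $2^{-k}$.

\begin{proposition}
  \label{prop:increments}
  Let $\omega_k(\theta) := \sup_{t \in I_k} |Z_t - Z_{t_k}|_k(\theta)$.
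  Almost surely, for every $\delta > 0$ and all large $k$,
  \[
    \int_{S^{d-1}} \omega_k \dd\sigma \leq 2^{-(1-\delta)k}.
  \]
\end{proposition}

This already implies that $Z_\infty \in L^p$ for $p < p_d$.
The exact test requires a third estimate, with no loss in the exponent.

\begin{proposition}
  \label{prop:level}
  For all $\lambda \geq e$ and $y \geq 1$,
  \[
    \P\Big(G_A \cap \big\{\sigma(Z_\infty > 6\lambda) > 1/y\big\}\Big) \leq C\, \frac{\kappa(y) + \log^2 \lambda}{\lambda}.
  \]
\end{proposition}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that \eqref{eq:test} holds.
  For $j \geq 2$, let $\Phi_j := \Phi(12 \cdot 2^j)$ and $Y_j := \Phi_j\, \sigma(Z_\infty > 6 \cdot 2^j)$.
  Then
  \[
    \int_{S^{d-1}} \Phi(Z_\infty) \dd\sigma \leq \Phi(24) + \sum_{j \geq 2} Y_j.
  \]
  Proposition~\ref{prop:level} with $\lambda = 2^j$ and $y = \Phi_j/x$ gives
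  \begin{align*}
    \E[Y_j \wedge 1; G_A] = \int_0^1 \P\big(G_A \cap \{Y_j > x\}\big) \dd x
    &\leq C 2^{-j} \int_0^1 \big[\kappa(\Phi_j/x) + j^2\big] \dd x\\
    &\leq C 2^{-j} \big[\kappa(\Phi_j) + j^2\big].
  \end{align*}
  By \eqref{eq:test} and monotonicity, the right side is summable.
  Hence $\sum_j (Y_j \wedge 1)$, and with it $\sum_j Y_j$, is almost surely finite on $G_A$.
  Now let $A \to \infty$.

  Next, suppose \eqref{eq:test} fails.
  Then $\Phi$ is unbounded, so we can define
  \[
    h_k := \min\big\{2^j : j \geq 0,\ \Phi(2^j) \geq 2^{k(d-1)}\big\},
  \]
  and $h_k \to \infty$.
  Since $2/h_k = \sum_{2^j \geq h_k} 2^{-j}$, we have
  \[
    \sum_{k \geq 0} \frac{2^{k(d-2)}}{h_k}
    = \frac12 \sum_{j \geq 0} 2^{-j} \sum_{k \,:\, 2^{k(d-1)} \leq \Phi(2^j)} 2^{k(d-2)}
    \geq c \sum_{j \geq 0} 2^{-j} \kappa\big(\Phi(2^j)\big) = \infty.
  \]
  Using a countable base of $S^{d-1}$, it suffices to prove \eqref{eq:weak-fails} for each deterministic $U$.
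  Fix a closed cap $K \subset U$ with radius in $(0,1]$, and fix $\eps > 0$ and $r \geq 1$.
  Choose $\delta \in (0,1)$ such that $\P(Z_\infty(\theta) \leq \delta) \leq \eps$; this probability does not depend on $\theta$.
  Proposition~\ref{prop:excursions} applies with $K_k = K$ and $\lambda_k = h_k e^{5r^2}/\delta$.

  Given $k_0$, let $T$ be the first time of a $k$-excursion with $k \geq k_0$.
  This is an almost surely finite stopping time.
  Let $k$ and $x$ be the index and position of that excursion, let $v$ be the first of the two particles born in it, and put $\Gamma := \Gamma(\hat x, r 2^{-k})$.
  The branching property and \eqref{eq:LS} show that almost surely, for almost every $\theta$,
  \[
    Z_\infty(\theta) = \sum_{u \in \cP_T} e^{-V_T(u,\theta)} Z_\infty^u(\theta) \geq e^{-V_T(v,\theta)} Z_\infty^v(\theta).
  \]
  Here the $Z_\infty^u$ are copies of $Z_\infty$ independent of $\cF_T$.
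  By Fubini's theorem and Markov's inequality, $Z_\infty^v > \delta$ on at least half of $\Gamma$ with probability at least $1 - 2\eps$.
  If $k_0$ is large, Lemma~\ref{lem:confine} shows that with probability at least $1 - \eps$, we have $\Gamma \subset U$ and $e^{-V_T(v,\cdot)} \geq h_k/\delta$ on $\Gamma$.
  So with probability at least $1 - 3\eps$, some $k \geq k_0$ satisfies
  \[
    \Phi(h_k)\, \sigma\big(U \cap \{Z_\infty > h_k\}\big) \geq 2^{k(d-1)} \frac{\sigma(\Gamma)}{2} \geq c(d)\, r^{d-1}.
  \]
  Letting $k_0 \to \infty$, the upper limit in \eqref{eq:weak-fails} is at least $c(d) r^{d-1}$ with probability at least $1 - 3\eps$.
  As $\eps$ and $r$ are arbitrary, \eqref{eq:weak-fails} holds almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  Apply Theorem~\ref{thm:main} to nondecreasing functions that agree for large $h$ with $h^p$, with $h^{p_d}/\log^b(e+h)$, or with $\exp(h/\log^b(e+h))$.
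  By monotonicity in $p$ and $b$, countably many values suffice.
  When $d = 2$, the case $p = \infty$ follows from~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
  Interpolating between $L^1$ and the bound \eqref{eq:embedding}, we find
  \[
    \|f\|_{L^p} + 2^{-k} \|\nabla f\|_{L^p} \leq C\, 2^{k(d-1)(1-1/p)} \int_{S^{d-1}} |f|_k \dd\sigma.
  \]
  For $s \in [0,1]$ we have $\|f\|_{W^{s,p}} \leq C(s,p) \|f\|_{L^p}^{1-s} \|f\|_{W^{1,p}}^s$, and hence
  \[
    \sup_{t \in I_k} \|Z_t - Z_{t_k}\|_{W^{s,p}} \leq C(s,p)\, 2^{k[s + (d-1)(1-1/p)]} \int_{S^{d-1}} \omega_k \dd\sigma.
  \]
  Under \eqref{eq:range}, this is summable in $k$ by Proposition~\ref{prop:increments}.
  So $Z_t$ converges in $W^{s,p}$, and the limit agrees with the almost everywhere limit $Z_\infty$.

  For the remaining claims, we may assume that $U$ is a small cap.
  Let $s_0 := 1 - (d-1)(1-1/p)$ and $s \geq s_0$.
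  If $d \geq 3$, then $W^{s,p}(U)$ and $BV(U)$ embed in $L^{p_d}(U)$.
  This is the Sobolev embedding, or simply H\"older's inequality when $s_0 \leq 0$.
  Corollary~\ref{cor:main}(1) then excludes $Z_\infty$ from these spaces.
  If $d = 2$, then $s_0 = 1/p$, and both spaces embed in $BMO(U)$.
  By the John--Nirenberg inequality, each $f \in BMO(U)$ satisfies $e^{c|f|} \in L^1(U)$ for some $c > 0$.
  Corollary~\ref{cor:main}(3) with $b = 1$ excludes this for $Z_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
  Fix $\delta > 0$.
  For each $k$, cover the sphere by caps of radius $2^{-k}$ with bounded overlap.
  Call such a cap bad if $|Z_t(\theta) - Z_{t_k}(\theta)| > 2^{-\delta k}$ for some $t \in I_k$ and some $\theta$ in the cap.
  By \eqref{eq:embedding}, the integral of $\omega_k$ over a bad cap is at least $c\, 2^{-k(d-1+\delta)}$.
  By Proposition~\ref{prop:increments}, there are thus at most $C 2^{k(d-2+2\delta)}$ bad caps when $k$ is large.
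  Every point of $\cE$ lies in infinitely many bad caps, so $\dim \cE \leq d - 2 + 2\delta$.
  Hence $\dim \cE \leq d-2$.

  For the converse, let $\mathcal{C}$ be the family of caps $\Gamma(\hat x, 2^{-k})$, one for each branching event with $t \in (t_k,t_{k+1}]$ and $|x| \geq 2t + 6$.
  There are finitely many for each $k$.
  When $k$ is large, \eqref{eq:peak} shows that the branching particle has lag $V \leq -1$ in every direction $\theta$ of its cap.
  So $Z_t(\theta)$ jumps by $Ve^{-V} \leq -e$ at that event.
  The set $\cE'$ of directions lying in infinitely many caps of $\mathcal{C}$ is therefore contained in $\cE$.

  Apply Proposition~\ref{prop:excursions} with $\lambda_k = e^6$ and a constant sequence $K_k = K$, for $K$ in a countable family of closed caps whose interiors form a base.
  With Lemma~\ref{lem:confine}, it shows that the centers of the caps in $\mathcal{C}$ accumulate everywhere.
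  By Baire's theorem, $\cE'$ is a dense $G_\delta$ set.
  This completes the proof when $d = 2$.

  When $d \geq 3$, we use the mass transference principle of Beresnevich and Velani~\cite{BV06}, in the following form.
  Let $0 < s < d-1$ and $r_i \to 0$, and suppose almost every direction lies in infinitely many of the caps $\Gamma(\theta_i, r_i^{s/(d-1)})$.
  Then the set of directions lying in infinitely many of the caps $\Gamma(\theta_i, r_i)$ has infinite $s$-dimensional Hausdorff measure in every nonempty open set.

  Fix $0 < s < d-2$ and $\theta_0 \in S^{d-1}$.
  Apply Proposition~\ref{prop:excursions} with $\lambda_k = e^6$ and $K_k$ centered at $\theta_0$ with radius $2^{-k(d-2)/(d-1)}$.
  With Lemma~\ref{lem:confine}, it shows that almost surely, for infinitely many $k$, some cap of $\mathcal{C}$ of radius $2^{-k}$ has its center within distance $2^{-k(d-2)/(d-1)} + k2^{-k}$ of $\theta_0$.
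  This distance is less than $2^{-ks/(d-1)}$ for large $k$.
  By Fubini's theorem, $\mathcal{C}$ almost surely satisfies the hypothesis of the principle.
  So $\dim(\cE' \cap U) \geq s$ for all nonempty open $U$, and we let $s \uparrow d-2$.
\end{proof}

\section{Excursions: proof of Proposition~\ref{prop:excursions}}
\label{sec:excursions}

At time $t_k$, each particle has a small chance of producing a $k$-excursion, and these events are conditionally independent.
We first bound one such chance by a standard second moment argument, and then show that there are enough particles.
Both lemmas concern a single direction $\theta$, which we omit from the notation.

\begin{lemma}
  \label{lem:one}
  For each $L \geq 1$ there is $c_L > 0$ with the following property.
  If $T \geq 2$ and $z \leq L\sqrt{T}$, then with probability at least $c_L \min\{1, e^{-z}\}$, some particle branches at a time $t \in (0,T]$ with lag $V_t \leq -z$.
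\end{lemma}

\begin{proof}
  We may assume $z \geq 0$.
  Let $b := z + 1$ and freeze each particle when its lag reaches $-b$.
  Let $N$ be the number frozen by time $T-1$.
  By \eqref{eq:many} and optional stopping,
  \[
    \E N = e^{-b}\, \P\Big(\min_{t \leq T-1} B_t \leq -b\Big) \geq c(L)\, e^{-b}.
  \]
  In the same way, a particle with lag $v > -b$ has on average $e^{-(v+b)}$ frozen descendants in total.
  We sort pairs of frozen particles by the branching event that separates them.
  The Green's function of $b + B$ killed at $0$ is $y \mapsto b \wedge y$, so \eqref{eq:many} gives
  \[
    \E N(N-1) \leq 2 \int_0^\infty \E \sum_{\substack{u \in \cP_t\\ \text{not frozen}}} e^{-2(V_t(u) + b)} \dd t
    = 2e^{-b} \int_0^\infty (b \wedge y)\, e^{-y} \dd y \leq 2e^{-b}.
  \]
  Thus $\E N^2 \leq 3e^{-b}$, and $\P(N \geq 1) \geq (\E N)^2/\E N^2 \geq c(L)^2 e^{-b}/3$.
  In the original process, the first particle to reach $-b$ has a fixed positive probability of branching within one unit of time, before its lag increases by $1$.
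\end{proof}

The next lemma is a weak form of the known fact that $Z_t$ is carried by particles with lag of order $\sqrt{t}$; see~\cite{AS14,BCF26} for much finer results.
We include a short proof.

\begin{lemma}
  \label{lem:many}
  For each $\eps > 0$ there are $L \geq 1$ and $\delta > 0$ such that
  \[
    H_t := \sqrt{t} \sum_{u \in \cP_t} e^{-V_t(u)} \one\{V_t(u) \leq L\sqrt{t}\}
  \]
  satisfies $\P(H_t < 2\delta) \leq \eps$ for all large $t$.
\end{lemma}

\begin{proof}
  By \eqref{eq:LS}, there is $\eta > 0$ such that $\P(Z_t \leq 2\eta) \leq \eps/3$ for large $t$.
  Choose $b > 0$ with $e^{-b} \leq \eps/3$, and let $\Omega$ be the event that no lag ever reaches $-b$.
  The maximal inequality for $W$ gives $\P(\Omega^c) \leq e^{-b}$.
  Let $R_t$ be the part of the sum defining $Z_t$ in which $V_t(u) > L\sqrt{t}$.
  By \eqref{eq:many} and the reflection principle,
  \[
    L\sqrt{t}\; \E[R_t; \Omega] \leq \E\Big[(B_t + b)^2; \min_{s \leq t} B_s > -b\Big] = \E\big[(B_t + b)\,|B_t + b|\big].
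  \]
  Since $\E[B_t |B_t|] = 0$, the right side is at most $2b\, \E(|B_t| + b) \leq Cb\sqrt{t}$ for $t \geq b^2$.
  Choose $L$ so large that $\P(\Omega \cap \{R_t > \eta\}) \leq \eps/3$ for such $t$.
  Then $L H_t \geq Z_t - R_t \geq \eta$ with probability at least $1 - \eps$, and we take $\delta := \eta/(2L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excursions}]
  The indices with $\lambda_k > 2^{k(d-1)}$ contribute a finite amount to the series, so we discard them.
  Over the remaining indices, the weights
  \[
    w_k := \min\big\{1, \sigma(K_k)\, 2^{k(d-2)}/\lambda_k\big\}
  \]
  have infinite sum.
  Fix $\eps > 0$, take $L$ and $\delta$ from Lemma~\ref{lem:many}, and define
  \[
    \Omega_k := \Big\{\int_{K_k} H_{t_k}(\theta) \dd\sigma(\theta) \geq \delta\, \sigma(K_k)\Big\} \in \cF_{t_k}.
  \]
  On $\Omega_k^c$, we have $H_{t_k} < 2\delta$ on more than half of $K_k$.
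  So $\P(\Omega_k^c) \leq 2\eps$ for large $k$.
  We consider only large $k$ from now on.

  Write $t = t_k$.
  For $u \in \cP_t$, let $\theta_u$ minimize $V_t(u,\cdot)$ over $K_k$, and let $y_u$ be the minimum.
  Only particles with $y_u \leq L\sqrt{t}$ contribute to $H_t$ on $K_k$.
  For these, $\rho_u := \theta_u \cdot X_t(u) = 2t - y_u \geq t$.
  The cone generated by $K_k$ is closed and convex, and $\rho_u \theta_u$ is the projection of $X_t(u)$ onto it.
  Hence $\theta \cdot X_t(u) \leq \rho_u\, \theta \cdot \theta_u$ for all $\theta \in K_k$, and \eqref{eq:Laplace} gives
  \[
    \int_{K_k} e^{-V_t(u,\theta)} \dd\sigma(\theta) \leq C t^{-\frac{d-1}{2}} e^{-y_u}.
  \]
  Summing over $u$, we obtain
  \begin{equation}
    \label{eq:enough}
    \sum_{u \,:\, y_u \leq L\sqrt{t}} e^{-y_u} \geq c\, \delta\, \sigma(K_k)\, 2^{k(d-2)} \quad \text{on } \Omega_k.
  \end{equation}

  Let $E_k \in \cF_{t_{k+1}}$ be the event that there is a $k$-excursion.
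  Apply Lemma~\ref{lem:one} to the descendants of each $u$ in \eqref{eq:enough}, in the direction $\theta_u$, with $T = t_{k+1} - t_k$ and $z = y_u + \log\lambda_k$.
  Because $\log \lambda_k \leq kd$, we have $z \leq (L+1)\sqrt{T}$.
  By conditional independence and \eqref{eq:enough},
  \[
    \P(E_k \mid \cF_{t_k}) \geq 1 - \exp\Big(-c_{L+1} \sum_{u \,:\, y_u \leq L\sqrt{t}} \min\{1, e^{-y_u}/\lambda_k\}\Big) \geq c(\eps)\, w_k \one_{\Omega_k}.
  \]
  For each $n$, Markov's inequality shows that $\sum_{k \leq n} w_k \one_{\Omega_k} \geq \frac12 \sum_{k \leq n} w_k$ with probability at least $1 - 4\eps$.
  With at least the same probability this holds for infinitely many $n$, in which case $\sum_k \P(E_k \mid \cF_{t_k}) = \infty$.
  By L\'evy's conditional Borel--Cantelli lemma, $E_k$ occurs infinitely often with probability at least $1 - 4\eps$.
  Now let $\eps \to 0$.
\end{proof}

\section{Increments: proof of Proposition~\ref{prop:increments}}
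\label{sec:increments}

We estimate the increments while all particles remain inside radius $2t + a$, for a level $a \geq 1$.
\emph{No constant in this section or the next depends on $a$.}
Define the stopping times
\begin{align*}
  \tau &:= \gamma \wedge \inf\Big\{t : \max_{u \in \cP_t} |X_t(u)| \geq 2t + a\Big\},\\
  \tau_\theta &:= \gamma \wedge \inf\Big\{t : \min_{u \in \cP_t} V_t(u,\theta) \leq -a\Big\} \geq \tau.
\end{align*}
Since $\tau$ does not depend on $\theta$, truncating at $\tau$ preserves smoothness in $\theta$.
On $\{\tau_\theta > t\}$, every ancestral line satisfies $V_s(u,\theta) > -\min\{a, \ell(s)\}$ for $s \leq t$.
We will combine this with \eqref{eq:many} and the following bounds, which are proved in the appendix.

\begin{lemma}
  \label{lem:barrier}
  Fix $M \geq 0$ and $\eta > 0$, and let $\psi(v) := (1 + a + v)^M e^{-\eta v}$.
  There is $C(d,A,M,\eta)$ such that for all $t \geq 0$,
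  \begin{align}
    \P\big(B_s > -\ell(s) \text{ for } s \leq t\big) &\leq C (1+t)^{-1/2}, \label{eq:survive}\\
    \E\big[\psi(B_t);\ B_s > -\min\{a,\ell(s)\} \text{ for } s \leq t\big] &\leq C e^{\eta a} (1+t)^{-3/2}, \label{eq:curved}
  \end{align}
  and for all $t > 0$ and $v > -a$,
  \begin{equation}
    \label{eq:flat}
    \E\big[\psi(v + B_t);\ v + B_s > -a \text{ for } s \leq t\big] \leq C (a + v)\, e^{\eta a}\, t^{-3/2}.
  \end{equation}
\end{lemma}

A particle with lag $-a$ contributes $-ae^a$ to $Z_t$, although its eventual contribution is only of order $e^a$.
To avoid losing this factor of $a$, we use the shift familiar from the one-dimensional theory (see~\cite[Section~2]{SBM21}):
\[
  F_t(\theta) := Z_t(\theta) + a W_t(\theta) = \sum_{u \in \cP_t} \big(a + V_t(u,\theta)\big) e^{-V_t(u,\theta)}.
\]
This martingale also converges to $Z_\infty(\theta)$.
Its truncated increments are
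\begin{equation}
  \label{eq:D}
  D_k := \sum_{n = t_k}^{t_{k+1}-1} \one\{\tau > n\}\, (F_{n+1} - F_n).
\end{equation}

\begin{lemma}
  \label{lem:moments}
  Let $\theta \in S^{d-1}$ and $k \geq 0$.
  \begin{enumerate}
  \item For $q \in (1,2]$, we have $\E\, |D_k|_k(\theta)^q \leq C(q)\, e^{(q-1)a}\, 2^{-k}$.
    The same holds with $W$ in place of $F$ in \eqref{eq:D}.
  \item With $\tau_\theta$ in place of $\tau$ in \eqref{eq:D}, we have $\E\, D_k(\theta)^2 \leq C e^a 2^{-k}$.
  \item For $0 \leq j \leq k-2$,
    \[
      \E\big[\,|D_k|_k(\theta)^2 \bigm| \cF_{t_{j+1}}\big] \leq C e^a 2^{-k} F_{t_{j+1}}(\theta)\, \one\{\tau > t_{j+1}\}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix an integer $n \in [t_k, t_{k+1})$.
  For $u \in \cP_n$, write $x = X_n(u)$ and $V = V_n(u,\cdot)$.
  By the branching property,
  \[
    F_{n+1} - F_n = \sum_{u \in \cP_n} \xi_u, \qquad \xi_u := (a + V) e^{-V} (W_1^u - 1) + e^{-V} Z_1^u,
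  \]
  where the pairs $(W_1^u, Z_1^u)$ are independent copies of $(W_1, Z_1)$, independent of $\cF_n$.
  The derivatives of $W_1$ and $Z_1$ up to order $d+1$ are bounded by $C\sum_{v \in \cP_1} e^{2|X_1(v)|}$, which is square integrable.
  As $\E W_1 \equiv 1$ and $\E Z_1 \equiv 0$, the function $\xi_u$ and its derivatives are centered given $\cF_n$.

  On $\{\tau > n\}$, we have $|x| \leq C4^k$ and $|x| - \theta \cdot x \leq a + V$.
  It follows that
  \[
    |\nabla V|^2 = |x|^2 - (\theta \cdot x)^2 \leq 2|x|\,(|x| - \theta \cdot x) \leq C 4^k (a + V).
  \]
  For $2 \leq i \leq d+1$, we have $|\nabla^i V| \leq C|x| \leq C 2^{ik}$.
  Thus $2^{-ik} |\nabla^i V| \leq C(1 + a + V)$ for $1 \leq i \leq d+1$, and the chain rule gives
  \[
    |e^{-V}|_k + |(a + V) e^{-V}|_k \leq C (1 + a + V)^{d+2} e^{-V}.
  \]
  With $M := 2d + 4$, we conclude that on $\{\tau > n\}$,
  \begin{equation}
    \label{eq:xi}
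    \E\big[\,|\xi_u|_k^q \bigm| \cF_n\big] \leq C (1 + a + V)^M e^{-qV}.
  \end{equation}

  The inequality of von Bahr and Esseen~\cite{vBE65} states that martingale differences $\zeta_i$ satisfy $\E|\sum_i \zeta_i|^q \leq 2\sum_i \E|\zeta_i|^q$ for $q \in [1,2]$.
  We apply it to each component of each derivative at $\theta$, first to the sum over $n$ and then, conditionally on $\cF_n$, to the sum over $u$.
  This yields
  \begin{equation}
    \label{eq:sum}
    \E\, |D_k|_k(\theta)^q \leq C \sum_{n = t_k}^{t_{k+1}-1} \E\Big[\one\{\tau > n\} \sum_{u \in \cP_n} \big(1 + a + V_n(u,\theta)\big)^M e^{-qV_n(u,\theta)}\Big].
  \end{equation}
  By \eqref{eq:many} and \eqref{eq:curved} with $\eta = q-1$, each term is at most $C(q) e^{(q-1)a} 8^{-k}$.
  There are $3 \cdot 4^k$ terms, so (1) follows.
  For $W$, the only change is that $\xi_u = e^{-V}(W_1^u - 1)$.

  For (2), no derivatives are needed, and the bound \eqref{eq:xi} for $|\xi_u(\theta)|$ only requires $a + V \geq 0$ at $\theta$.
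  So the same argument applies with $\tau_\theta$.

  For (3), let $s := t_{j+1}$.
  When $q = 2$, \eqref{eq:sum} holds conditionally on $\cF_s$, by orthogonality.
  We apply \eqref{eq:many} and \eqref{eq:flat} with $\eta = 1$ to the descendants of each $v \in \cP_s$.
  The $n$th term is then at most
  \[
    C\, \one\{\tau > s\} \sum_{v \in \cP_s} e^{-V_s(v,\theta)} \big(a + V_s(v,\theta)\big)\, e^a (n - s)^{-3/2}.
  \]
  Since $n - s \geq t_k - t_{k-1} \geq c4^k$, summing over $n$ gives (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:increments}]
  Given $k$, take $a := \ell(t_{k+1})$, so that $e^a \leq C4^{dk}$.
  With this choice, $\{\tau > n\} = \{\gamma > n\}$ for $n \leq t_{k+1}$.
  Since $\lceil \gamma \rceil$ is a stopping time,
  \[
    N_t := Z_{t \wedge \lceil \gamma \rceil} - Z_{t_k \wedge \lceil \gamma \rceil}, \quad t \in I_k,
  \]
  is a martingale at each $\theta$, and so are its derivatives in $\theta$.
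  Its final value is the sum \eqref{eq:D} with $Z = F - aW$ in place of $F$.
  On $G_A$, we have $N_t = Z_t - Z_{t_k}$.
  Doob's inequality for the submartingale $|N_t|_k(\theta)$ and Lemma~\ref{lem:moments}(1) give
  \[
    \E\big[\omega_k(\theta)^q; G_A\big] \leq C(q) (1 + a)^q e^{(q-1)a} 2^{-k} \leq C(q) (1 + k)^2\, 4^{d(q-1)k}\, 2^{-k}.
  \]
  Given $\delta > 0$, choose $q$ close enough to $1$ that Jensen's inequality yields
  \[
    \E\Big[\int_{S^{d-1}} \omega_k \dd\sigma; G_A\Big] \leq C(\delta)\, 2^{-(1 - \delta/2)k}.
  \]
  Markov's inequality and the Borel--Cantelli lemma give the claim on $G_A$.
  We finish by letting $A \to \infty$ and $\delta \to 0$ along sequences.
\end{proof}

\section{Level sets: proof of Proposition~\ref{prop:level}}
\label{sec:level}

Fix $\lambda \geq e$ and $y \geq 1$.
We use the notation of Section~\ref{sec:increments} with $a := \log\lambda$.
Let $J \geq 1$ be the integer such that $2^{(J-1)(d-1)} \leq y < 2^{J(d-1)}$, and set
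\[
  \Sigma := \sum_{k < J} 2^{k(d-2)} \leq C\big(1 + \kappa(y)\big).
\]
It suffices to bound the probability in Proposition~\ref{prop:level} by $C(\Sigma + a^2)/\lambda$.
We may assume $\Sigma \leq \lambda$, and in particular $J \leq \lambda$.

We show that up to time $t_J$, a peak of height comparable to $\lambda$ is unlikely to appear anywhere.
Later peaks do appear, but they cover little of the sphere.
We use the following consequence of \eqref{eq:many} and \eqref{eq:survive}:
\begin{equation}
  \label{eq:W}
  \E\big[W_{t_k}(\theta); \tau > t_k\big] \leq \E\big[W_{t_k}(\theta); \tau_\theta > t_k\big] \leq C2^{-k}.
\end{equation}

\begin{lemma}
  \label{lem:early-cross}
  We have $\P(G_A \cap \{\tau \leq t_J\}) \leq C\Sigma/\lambda$.
\end{lemma}

\begin{proof}
  Consider the positive martingale $\overline{W}_t := \int_{S^{d-1}} W_t \dd\sigma$.
  On the event $G_A \cap \{t_k < \tau \leq t_{k+1}\}$, some particle has radius $2\tau + a$ at time $\tau$, and this radius is at most $C4^k$.
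  By \eqref{eq:Laplace}, $\overline{W}_\tau \geq c\lambda 2^{-k(d-1)}$.
  The maximal inequality from time $t_k$ and \eqref{eq:W} bound the probability of this event by
  \[
    C\lambda^{-1} 2^{k(d-1)}\, \E\big[\overline{W}_{t_k}; \tau > t_k\big] \leq C\lambda^{-1} 2^{k(d-2)}.
  \]
  Since $\tau > 0 = t_0$, we can sum over $k < J$ to conclude.
\end{proof}

\begin{lemma}
  \label{lem:early-sup}
  We have $\P\big(\tau > t_J,\ \|F_{t_J}\|_\infty > 5\lambda\big) \leq C(\Sigma + a^2)/\lambda$.
\end{lemma}

\begin{proof}
  On $\{\tau > t_J\}$, we have $F_{t_J} = a + \sum_{k < J} D_k$, and $a \leq \lambda$.
  So it suffices to bound the probability that $\|\sum_{k < J} D_k\|_\infty > 4\lambda$.
  By \eqref{eq:embedding} and the Cauchy--Schwarz inequality on each cap,
  \begin{equation}
    \label{eq:L2}
    \|f\|_\infty^2 \leq C 2^{k(d-1)} \int_{S^{d-1}} |f|_k^2 \dd\sigma.
  \end{equation}
  Hence Lemma~\ref{lem:moments}(1) with $q = 2$ gives
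  \begin{equation}
    \label{eq:sup}
    \E \|D_k\|_\infty^2 \leq C\lambda\, 2^{k(d-2)}.
  \end{equation}
  If $d \geq 3$, these bounds grow geometrically.
  Minkowski's inequality then yields $\E\|\sum_{k < J} D_k\|_\infty^2 \leq C\lambda\Sigma$, and Chebyshev's inequality completes the proof.

  Now let $d = 2$, so that $\Sigma = J$.
  Here the triangle inequality is too wasteful.
  Instead, we show that in each direction at most two of the later increments are large.
  Define
  \[
    k_0 := \lceil 6\log_2 \lambda \rceil, \qquad \Omega_j := \big\{\|D_i\|_\infty \leq \lambda \text{ for all } i \leq j\big\} \in \cF_{t_{j+1}}.
  \]
  By \eqref{eq:sup},
  \begin{equation}
    \label{eq:bad1}
    \P\Big(\sum_{k < k_0} \|D_k\|_\infty > \lambda\Big) \leq \frac{Ck_0^2}{\lambda} \leq \frac{Ca^2}{\lambda}
    \quad\text{and}\quad
    \P(\Omega_{J-1}^c) \leq \frac{CJ}{\lambda}.
  \end{equation}
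  Let $j + 2 \leq k < J$.
  On $\Omega_j \cap \{\tau > t_{j+1}\}$, we have $F_{t_{j+1}} \leq a + J\lambda \leq 2\lambda^2$ in all directions.
  We apply \eqref{eq:L2} to the product $D_j D_k$, which satisfies $|D_j D_k|_k \leq C|D_j|_j |D_k|_k$.
  Parts (3) and (1) of Lemma~\ref{lem:moments} give
  \begin{align*}
    \E\big[\|D_j D_k\|_\infty^2; \Omega_j\big]
    &\leq C2^k \int_{S^1} \E\Big[|D_j|_j^2\; \E\big[\,|D_k|_k^2 \bigm| \cF_{t_{j+1}}\big]; \Omega_j\Big] \dd\sigma\\
    &\leq C\lambda^3 \int_{S^1} \E\, |D_j|_j^2 \dd\sigma \leq C\lambda^4 2^{-j}.
  \end{align*}
  Summing over $j \geq k_0$ and over at most $\lambda$ values of $k$, we find
  \begin{equation}
    \label{eq:bad2}
    \P\Big(\Omega_{J-1} \cap \bigcup_{\substack{j \geq k_0\\ j+2 \leq k < J}} \big\{\|D_j D_k\|_\infty > 1\big\}\Big) \leq C\lambda^5 2^{-k_0} \leq \frac{C}{\lambda}.
  \end{equation}
  Suppose none of the events in \eqref{eq:bad1} and \eqref{eq:bad2} occurs, and fix $\theta$.
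  Any two indices $k \in [k_0, J)$ with $|D_k(\theta)| > 1$ are adjacent, so there are at most two of them.
  Each contributes at most $\lambda$, and therefore
  \[
    \sum_{k < J} |D_k(\theta)| \leq \lambda + 2\lambda + J \leq 4\lambda. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:late}
  For each $\theta \in S^{d-1}$,
  \[
    \P\Big(G_A \cap \big\{\tau > t_J,\ |Z_\infty(\theta) - F_{t_J}(\theta)| > \lambda\big\}\Big) \leq C2^{-J}/\lambda.
  \]
\end{lemma}

\begin{proof}
  Recall that $\tau_\theta \geq \tau$.
  On $G_A \cap \{t_J < \tau_\theta < \infty\}$, we have $W_{\tau_\theta}(\theta) \geq e^a = \lambda$.
  By the maximal inequality from time $t_J$ and \eqref{eq:W}, this event has probability at most $C2^{-J}/\lambda$.
  On $\{\tau_\theta = \infty\}$, \eqref{eq:LS} gives
  \[
    Z_\infty(\theta) - F_{t_J}(\theta) = \sum_{n \geq t_J} \one\{\tau_\theta > n\}\, \big[F_{n+1}(\theta) - F_n(\theta)\big].
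  \]
  By orthogonality and Lemma~\ref{lem:moments}(2), the right side has second moment at most $C\lambda 2^{-J}$.
  So its modulus exceeds $\lambda$ with probability at most $C2^{-J}/\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
  Integrating Lemma~\ref{lem:late} over $\theta$ and using Markov's inequality, we obtain
  \[
    \P\Big(G_A \cap \big\{\tau > t_J,\ \sigma(|Z_\infty - F_{t_J}| > \lambda) > 2^{-J(d-1)}\big\}\Big) \leq \frac{C2^{J(d-2)}}{\lambda} \leq \frac{C\Sigma}{\lambda}.
  \]
  Remove from $G_A$ this event and the events in Lemmas~\ref{lem:early-cross} and~\ref{lem:early-sup}.
  Together they have probability at most $C(\Sigma + a^2)/\lambda$.
  On what remains, $Z_\infty \leq F_{t_J} + \lambda \leq 6\lambda$ outside a set of measure at most $2^{-J(d-1)} < 1/y$.
\end{proof}

\appendix

\section{Barrier estimates}

\begin{proof}[Proof of Lemma~\ref{lem:confine}]
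  If $\gamma < \infty$, then at time $\gamma$ some particle has radius $2\gamma + \ell(\gamma) \leq C(d) A (1 + \gamma)$.
  By \eqref{eq:Laplace},
  \[
    \int_{S^{d-1}} W_\gamma \dd\sigma \geq c(d)\, [A(1+\gamma)]^{-\frac{d-1}{2}}\, e^A (1 + \gamma)^d \geq c(d)\, A^{-\frac{d-1}{2}} e^A.
  \]
  As $\int W_t \dd\sigma$ is a positive martingale with mean $1$, the maximal inequality gives $\P(G_A^c) \leq C(d) A^{(d-1)/2} e^{-A} \to 0$.

  It suffices to prove the second claim on each $G_A$.
  There $|x| \leq 2t + \ell(t)$, so
  \[
    1 - \theta_0 \cdot \hat x \leq \frac{\ell(t)}{2t} \leq Ck4^{-k}.
  \]
  This implies the distance bound for large $k$.
  Also $2t + \log\lambda \leq |x| \leq 10 \cdot 4^k$ for large $k$.
  For $\theta \in \Gamma(\hat x, r2^{-k})$, we deduce that $\theta \cdot x \geq |x|(1 - r^2 4^{-k}/2) \geq |x| - 5r^2$, which gives \eqref{eq:peak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
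  The bound \eqref{eq:survive} is classical~\cite{Uch80,Nov81}, and a close relative of \eqref{eq:curved} appears in~\cite[Section~3]{SBM21}.
  For \eqref{eq:survive}, we recall Novikov's argument.
  Let $\rho$ be the first time that $B_s = -\ell(s)$, and let $Q(t) := \P(\rho > t)$.
  By optional stopping,
  \[
    \E[B_t + \ell(t); \rho > t] = \E\, \ell(t \wedge \rho) = A + d\int_0^t \frac{Q(s)}{1+s} \dd s.
  \]
  On $\{\rho > t\}$, we have $B_t + \ell(t) \geq (B_t)_+$.
  Both $(B_t)_+$ and $\one\{\rho > t\}$ are increasing in the increments of $B$, so they are positively correlated by Harris's inequality.
  Hence
  \[
    \sqrt{t/\pi}\; Q(t) \leq A + d\int_0^t \frac{Q(s)}{1+s} \dd s.
  \]
  Inserting $Q \leq 1$ gives $Q(t) \leq Ct^{-1/2}\log(2+t)$.
  The integral is therefore bounded in $t$, and \eqref{eq:survive} follows.

  Next, let $g_t(z) := (4\pi t)^{-1/2} e^{-z^2/(4t)}$.
  Brownian motion killed at $0$ has transition density
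  \[
    p_t(x,y) = g_t(x-y) - g_t(x+y) = g_t(x-y)\big(1 - e^{-xy/t}\big) \quad \text{for } x, y > 0.
  \]
  The first expression gives $p_t(x,y) \leq 2y\|g_t'\|_\infty \leq Cy/t$, and the second gives $p_t(x,y) \leq Cxy\,t^{-3/2}$.
  Moreover,
  \[
    \int_0^\infty y\, \psi(y - a) \dd y = e^{\eta a} \int_0^\infty y (1+y)^M e^{-\eta y} \dd y = C(M,\eta)\, e^{\eta a}.
  \]
  The second bound on $p_t$, with $x = a + v$, now proves \eqref{eq:flat}.
  For \eqref{eq:curved} with $t \geq 1$, we apply \eqref{eq:survive} on $[0,t/2]$ and the first bound on $p_{t/2}$ on $[t/2,t]$, using the Markov property.
  For $t \leq 1$, it suffices to note that $\psi \leq Ce^{\eta a}$ on $[-a,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS14}
E. A\"id\'ekon and Z. Shi,
\emph{The Seneta--Heyde scaling for the branching random walk},
Ann. Probab. \textbf{42} (2014), 959--993.

\bibitem{ABK13}
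L.-P. Arguin, A. Bovier, and N. Kistler,
\emph{An ergodic theorem for the frontier of branching Brownian motion},
Electron. J. Probab. \textbf{18} (2013).

\bibitem{vBE65}
B. von Bahr and C.-G. Esseen,
\emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1 \leq r \leq 2$},
Ann. Math. Statist. \textbf{36} (1965), 299--303.

\bibitem{BV06}
V. Beresnevich and S. Velani,
\emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures},
Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{BCF26}
J. Berestycki, L. Chataignier, and G. Flath,
\emph{Almost sure path localisation for the derivative martingale of branching Brownian motion},
arXiv:2608.06263 (2026).

\bibitem{BKLMZ24}
J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein, and O. Zeitouni,
\emph{The extremal point process of branching Brownian motion in $\R^d$},
Ann. Probab. \textbf{52} (2024); arXiv:2112.08407.

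\bibitem{Big92}
J. D. Biggins,
\emph{Uniform convergence of martingales in the branching random walk},
Ann. Probab. \textbf{20} (1992), 137--151.

\bibitem{Bra78}
M. Bramson,
\emph{Maximal displacement of branching Brownian motion},
Comm. Pure Appl. Math. \textbf{31} (1978), 531--581.

\bibitem{Cha91}
B. Chauvin,
\emph{Product martingales and stopping lines for branching Brownian motion},
Ann. Probab. \textbf{19} (1991), 1195--1205.

\bibitem{CP26}
X. Chen and M. Pain,
\emph{Fluctuations of additive martingale limits of branching Brownian motion},
arXiv:2609.10530 (2026).

\bibitem{GMR26}
C. Graham, L. Mytnik, and L. Ryzhik,
\emph{Persistent anisotropy in multi-dimensional branching Brownian motion},
arXiv:2608.20537 (2026).

\bibitem{Hu15}
Y. Hu,
\emph{The almost sure limits of the minimal position and the additive martingale in a branching random walk},
J. Theoret. Probab. \textbf{28} (2015), 467--487.

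\bibitem{KLZ23}
Y. H. Kim, E. Lubetzky, and O. Zeitouni,
\emph{The maximum of branching Brownian motion in $\R^d$},
Ann. Appl. Probab. \textbf{33} (2023).

\bibitem{LS87}
S. P. Lalley and T. Sellke,
\emph{A conditional limit theorem for the frontier of a branching Brownian motion},
Ann. Probab. \textbf{15} (1987), 1052--1061.

\bibitem{MP19}
P. Maillard and M. Pain,
\emph{1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale},
Ann. Probab. \textbf{47} (2019), 2953--3002.

\bibitem{Mal15}
B. Mallein,
\emph{Maximal displacement of $d$-dimensional branching Brownian motion},
Electron. Commun. Probab. \textbf{20} (2015).

\bibitem{Nov81}
A. A. Novikov,
\emph{On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary},
Math. USSR-Sb. \textbf{38} (1981), 495--505.

\bibitem{SBM21}
R. Stasi\'nski, J. Berestycki, and B. Mallein,
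\emph{Derivative martingale of the branching Brownian motion in dimension $d \geq 1$},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 1786--1810.

\bibitem{Uch80}
K. Uchiyama,
\emph{Brownian first exit from and sojourn over one sided moving boundary and application},
Z. Wahrsch. Verw. Gebiete \textbf{54} (1980), 75--116.

\end{thebibliography}

\end{document}
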